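\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\newcommand{\Real}{\mathbf{R}}
\newcommand{\BC}{\mathbf{C}}
\newcommand{\BI}{\mathbf{I}}
\newcommand{\DA}{{[\ne]}}
\newcommand{\DE}{{\langle\ne\rangle}}
\newcommand{\UA}{{[\forall]}}
\newcommand{\oB}{\overline{\square}}
\newcommand{\baR}{\overline{R}}
\newcommand{\uR}{\underline{R}}
\newcommand{\Log}{\mathbf{DT_1CK}}
\newcommand{\Ldd}{\mathbf{Ld}_{\ne}}
\newcommand{\emp}{\varnothing}
\newcommand{\sbq}{\subseteq}

\title{The derivational modal logic of $\Real^n$ with the difference modality: a short completeness proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

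\begin{abstract}
In this note we give a short self-contained proof of a theorem of Kudinov and Shehtman: for $n\ge2$, the logic of $\Real^n$ in the language with the derivational and the difference modalities is $\Log$. A morphism onto a finite frame is obtained by repeating a single local operation, and the finite frame comes from an elementary filtration. We also show that the logic of every dense-in-itself metric space in this language is contained in $\Log$.
\end{abstract}

\section{Introduction}

The reading of the modal diamond as the derived set operation goes back to McKinsey and Tarski \cite{MT}. Shehtman \cite{Sh90} proved that under this reading the logic of $\Real^n$, $n\ge 2$, is $\mathbf{D4}$ extended by Kuratowski's axiom $Ku$. The universal modality makes connectedness expressible \cite{Sh99}, and the difference modality can also say that a formula holds at exactly one point. Kudinov and Shehtman \cite{KS} studied logics with both the derivational and the difference modality (`dd-logics'). Their main theorem states that the dd-logic of $\Real^n$, $n\ge2$, is the finitely axiomatized logic $\Log$.

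The proof in \cite{KS} has two parts. The finite model property is derived from the existence and definability of maximal clusters in weak canonical models. Then maps onto finite frames are built by a simultaneous induction for balls and spherical shells. This induction has nine cases, and it relies on an extended McKinsey--Tarski lemma, a glueing lemma, and paths that visit certain worlds exactly once.

The closest later work known to us is by Goldblatt and Hodkinson \cite{GH}. Using a strengthened dissection lemma, they map any dense-in-itself metric space onto any finite connected, locally connected $\mathbf{D4}$-frame. Their languages include the universal modality, but not the difference modality, which requires prescribed worlds to have one-point preimages. Other proofs for weaker languages can be found in \cite{ABB,BG,Hod,BBLM}.

We keep the two-part plan of \cite{KS} and simplify both parts. Instead of assembling a morphism from pieces with prescribed boundary values, we start with a morphism on the whole space and enlarge its image. The Insertion lemma says that wherever a morphism takes values among the successors of a world $w$, it can be changed so as to take the value $w$ too, at a single point if $w$ is irreflexive. The proof has two cases: $w$ is irreflexive or reflexive. In a connected frame some missing world can always be inserted, and no world has to be inserted twice, which gives the one-point preimages. Paths, shells, boundary conditions and the glueing lemma are not needed. For the finite frame we filtrate the ordinary canonical model by types of depth two, without using its maximal clusters. The only results we quote are the canonical model theorem and Sahlqvist's theorem.

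Several ingredients are borrowed. The morphisms are those of \cite{Sh90,BEG,KS}. The reflexive case of the Insertion lemma is the McKinsey--Tarski dissection argument, with the Sierpi\'nski carpet in the role that the Cantor set has in \cite{ABB,BG}; for other uses of fractals cf.\ \cite{LS}. The irreflexive case resembles the zero-dimensional construction in \cite[Section 7]{KS}. Placing a ball in a region mapped to a maximal cluster, as in \cite[Section 11]{KS}, is a precursor of insertion. Our types are normal forms in the style of Fine \cite{Fine}, and they serve the same purpose as the formulas defining maximal clusters in \cite[Section 10]{KS}.

The note is organized as follows. Section 2 contains the definitions and soundness. The Insertion lemma is proved in Section 3, finite countermodels are constructed in Section 4, and the theorem is deduced in Section 5. Section 6 and the Appendix extend it to metric spaces; the main proof does not depend on them.

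\section{Basic notions}

Formulas are built from propositional variables by $\bot$, $\to$ and two boxes $\square$, $\DA$, with the duals $\Diamond$, $\DE$. We put $\oB A:=A\wedge\square A$ and $\UA A:=A\wedge\DA A$.

Neighbourhoods are always open. A \emph{punctured neighbourhood} of $x$ is a set $O-\{x\}$, where $O$ is a neighbourhood of $x$. Under a valuation in a nonempty topological space $X$, the formula $\square A$ is true at $x$ if $A$ is true throughout some punctured neighbourhood of $x$, and $\DA A$ is true at $x$ if $A$ is true throughout $X-\{x\}$. So $\oB$ is the interior operation and $\UA$ is the universal modality. The \emph{dd-logic} $\Ldd(X)$ consists of the formulas true at all points under all valuations.

In a Kripke frame $F=(W,R,R_D)$ the boxes $\square$, $\DA$ are interpreted by $R$, $R_D$ respectively, and $\mathbf{L}(F)$ is the set of formulas valid in $F$. We write $R(w):=\{v\mid wRv\}$ and $\baR(w):=R(w)\cup\{w\}$. A world is \emph{strictly minimal} if it has no $R$-predecessors; in particular, it is $R$-irreflexive. A set $V\sbq W$ is an \emph{upset} if $R(v)\sbq V$ for all $v\in V$. An upset is \emph{connected} if it is not the union of two disjoint nonempty upsets.

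\begin{defi}[\cite{KS}]\label{logic}
$\Log$ is the least normal bimodal logic containing the six Sahlqvist formulas
\[
\begin{array}{l@{\qquad}l}
\square p\to\square\square p & (R\text{ is transitive}),\\
\Diamond\top & (R\text{ is serial}),\\
p\wedge\DA p\to\DA\DA p & (xR_DyR_Dz\Rightarrow x=z\text{ or }xR_Dz),\\
\DE\DA p\to p & (R_D\text{ is symmetric}),\\
\DA p\to\square p & (R\sbq R_D),\\
\DA p\to\DA\square p & (xR_DyRz\Rightarrow xR_Dz),
\end{array}
\]
listed with their first-order equivalents, and the two formulas
\begin{align*}
AC&:=\UA(\oB p\vee\oB\neg p)\to\UA p\vee\UA\neg p,\\
Ku&:=\square(\oB p\vee\oB\neg p)\to\square p\vee\square\neg p.
\end{align*}
\end{defi}

Our $AC$ is denoted by $AC^{\sharp u}$ in \cite{KS}. We use two textbook facts \cite{CZ}: the formulas true everywhere in the canonical model of a normal logic are exactly its theorems, and the frame of this model satisfies the first-order equivalents of the Sahlqvist formulas in the logic.

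\begin{lem}\label{sound}
$\Log\sbq\Ldd(\Real^n)$ for $n\ge2$.
\end{lem}

\begin{proof}
The dd-logic of any space is normal and contains the third, fourth and fifth axioms, directly by the truth definition. The first and the sixth hold because points are closed, and the second because no point is isolated. The formulas $\oB p$ and $\oB\neg p$ define disjoint open sets, so a connected set covered by them lies in one of them. Applying this to the whole space gives $AC$. Applying it to small punctured balls, which are connected since $n\ge2$, gives $Ku$.
\end{proof}

\section{d-morphisms and dd-morphisms; the Insertion lemma}

In this section we show how to add one world to the image of a morphism. Throughout, $X=\Real^n$ with $n\ge1$, and $(W,R)$ is a finite transitive serial frame. We begin with the geometry.

\begin{lem}\label{carpet}~
\begin{enumerate}
\item For any finite $C\ne\emp$ there is a map $X\to C$ sending every nonempty open set onto $C$.
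\item Every nonempty open $U\sbq X$ contains a closed subset $Q$ of $X$ partitioned into a nonempty set $K$ and nonempty open sets, called \emph{holes}, with the following properties. Every hole $H$ has a \emph{rank} $k\ge1$ and a \emph{marked point} $e_H\in K$, and different holes have different marked points. Every punctured neighbourhood of a point of $K$ contains $H\cup\{e_H\}$ for some hole $H$ of each sufficiently large rank.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take any surjection that is constant on each coset of $\mathbf{Q}^n$.

(2) Let $Q\sbq U$ be a closed cube and $K$ its Sierpi\'nski carpet. That is, cut $Q$ into $3^n$ equal closed cubes, declare the interior of the central one a hole of rank 1, and retain the other cubes. Do the same in each retained cube to get the holes of rank 2, and so on. Let $K$ be $Q$ minus all the holes, and let $e_H$ be a vertex of $H$.

The closure of a hole lies in the interior of the cube from which it is cut. So the closures of the holes are pairwise disjoint, and the points $e_H$ are distinct and belong to $K$. A point $x\in K$ lies in a retained cube at every step. A given neighbourhood of $x$ contains all but finitely many of these cubes, together with their central holes, and $x$ is in the closure of at most one hole.
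\end{proof}

\begin{defi}
A map $f:X\to W$ is \emph{d-morphic at} $x$ if it sends all sufficiently small punctured neighbourhoods of $x$ onto $R(f(x))$. It is a \emph{d-morphism} if it is d-morphic at every point. A \emph{dd-morphism} onto $F=(W,R,R_D)$ is a surjective d-morphism such that $f(X-\{x\})=R_D(f(x))$ for all $x$.
\end{defi}

Being d-morphic at $x$ depends only on the values near $x$. It is also immediate that under a d-morphism the images of open sets are upsets, and the preimages of upsets are open.

\begin{lem}\label{truth}
If there is a dd-morphism $f$ from $X$ onto $F$, then $\Ldd(X)\sbq\mathbf{L}(F)$.
\end{lem}

\begin{proof}
Pull a valuation in $F$ back along $f$. Then $x\vDash A$ iff $f(x)\vDash A$, by induction on $A$. Indeed, $x\vDash\square B$ iff $B$ holds on the image of some punctured neighbourhood of $x$, that is, iff $B$ holds on $R(f(x))$. Likewise, $x\vDash\DA B$ iff $B$ holds on $f(X-\{x\})=R_D(f(x))$. As $f$ is onto, a formula refuted in $F$ is refuted in $X$.
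\end{proof}

\begin{lem}\label{start}
For every $v\in W$ there is a d-morphism $f$ with $f(X)\sbq R(v)$.
\end{lem}

\begin{proof}
Choose $u\in R(v)$ such that $C:=R(u)$ is minimal under inclusion. Then $\emp\ne C\sbq R(v)$, and $R(c)=C$ for all $c\in C$. So the map from Lemma \ref{carpet}(1) is a d-morphism.
\end{proof}

\begin{defi}
Let $f$ be a d-morphism, $w\in W$, and let $U$ be a nonempty open set with $f(U)\sbq R(w)$. A d-morphism $g:X\to W$ is obtained from $f$ by an \emph{insertion of $w$ on $U$} if
\begin{enumerate}
\item $g=f$ outside $U$;
\item $g(U)=\baR(w)$;
\item if $w$ is irreflexive, then $g$ sends exactly one point of $U$ to $w$.
\end{enumerate}
The world $w$ is \emph{insertable} if such a $g$ exists for all such $f$ and $U$.
\end{defi}

\begin{lem}\label{sat}
Let $V$ be a connected upset of insertable worlds, $f$ a d-morphism, and $U$ a nonempty open set with $f(U)\sbq V$. Then finitely many insertions of distinct worlds turn $f$ into a d-morphism $g$ such that $g(U)=V$ and $g=f$ outside $U$.
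\end{lem}

\begin{proof}
The set $f(U)$ is a nonempty upset. If it is not $V$, then by connectedness $V-f(U)$ is not an upset, so some $v\in V-f(U)$ has a successor in $f(U)$. Insert $v$ on the nonempty open set $U\cap f^{-1}(R(v))$. The image of $U$ grows to $f(U)\cup\baR(v)\sbq V$. Repeat until it is $V$.
\end{proof}

\begin{lem}[Insertion lemma]\label{ins}
Every world is insertable.
\end{lem}

\begin{proof}
We prove that $w$ is insertable by induction on $|\baR(w)|$. If $wRv$ and not $vRw$, then $\baR(v)\subsetneq\baR(w)$, so $v$ is insertable. Let $f$ be a d-morphism and $U$ a nonempty open set with $f(U)\sbq R(w)$.

\medskip
\textbf{(a)} $w$ is irreflexive. Then all worlds of $R(w)$ are insertable. Take $z\in U$ and open balls $U_1,U_2,\ldots\sbq U$ converging to $z$, whose closures are pairwise disjoint and do not contain $z$. At this point we use the following standing assumption, made for this lemma and all its applications:
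\[
R(u)\text{ is connected for every }u\in W. \tag{LC}
\]
By Lemma \ref{sat} there are d-morphisms $g_k$ such that $g_k(U_k)=R(w)$ and $g_k=f$ outside $U_k$. Put
\[
g(x):=\begin{cases}
w&\text{if }x=z,\\
g_k(x)&\text{if }x\in U_k,\\
f(x)&\text{otherwise.}
\end{cases}
\]
Every $x\ne z$ has a neighbourhood that misses $z$ and meets at most one $U_k$. There $g$ coincides with $f$ or with $g_k$, so $g$ is d-morphic at $x$. Next, $g(U-\{z\})\sbq R(w)$, and every punctured neighbourhood of $z$ contains some $U_k$, which is sent onto $R(w)$. So $g$ is d-morphic at $z$, and $g(U)=\baR(w)$. Since $w\notin R(w)$, the only point of $U$ sent to $w$ is $z$.

\medskip
\textbf{(b)} $w$ is reflexive. Take $Q\sbq U$, $K$ and the holes from Lemma \ref{carpet}(2). Let $v_1,v_2,\ldots$ list $R(w)$, with every world occurring infinitely often, and put $v_H:=v_k$ for a hole $H$ of rank $k$.

Suppose that not $v_HRw$. Then $v_H$ is insertable, and Lemma \ref{start} gives a d-morphism with values in $R(v_H)$. Inserting $v_H$ into it on $H$, we get a d-morphism $g_H$ with $g_H(H)=\baR(v_H)\sbq R(w)$. Now put
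\[
g(x):=\begin{cases}
g_H(x)&\text{if }x\in H\text{ and not }v_HRw,\\
v_H&\text{if }x=e_H\text{ and }v_HRw,\\
w&\text{at all other points of }K,\\
f(x)&\text{otherwise.}
\end{cases}
\]
Then $g=f$ outside $Q$, and $g(U)\sbq R(w)$. On the open set $X-Q$, and on each hole, $g$ coincides with a d-morphism. So it is d-morphic outside $K$.

Let $x\in K$. Then $wRg(x)Rw$, so $R(g(x))=R(w)$. For every hole $H$, the map $g$ takes the value $v_H$ on $H\cup\{e_H\}$. Hence, by Lemma \ref{carpet}(2), every punctured neighbourhood of $x$ contained in $U$ is sent onto $R(w)$. Thus $g$ is d-morphic at $x$. Since $K\ne\emp$, this also gives $g(U)=R(w)=\baR(w)$.
\end{proof}

In full, therefore, Lemma \ref{ins} reads: \emph{in a finite transitive serial frame satisfying} (LC), \emph{every world is insertable.} The frames constructed in the next section satisfy (LC).

\section{Finite countermodels for $\Log$}

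In this section we construct the frames to which the Insertion lemma will be applied.

\begin{defi}
A finite frame $(W,R,R_D)$ is \emph{suitable} if
\begin{enumerate}
\item $R$ is transitive and serial;
\item any two different worlds are $R_D$-related, and every $R_D$-irreflexive world is strictly minimal;
\item $W$ and all the sets $R(w)$ are connected.
\end{enumerate}
\end{defi}

A filtration may disconnect $R(w)$ by identifying points whose successors have nothing in common. The next lemma prevents this. For a frame $(Y,S)$ and a function $t$ on $Y$, define a new function $t'$ on $Y$ by
\[
t'(x):=\bigl(t(x),\,t(S(x))\bigr),
\]
where $t(S(x))$ is the set of values of $t$ at the successors of $x$.

\begin{lem}\label{common}
Let $S$ be transitive and serial, let $t$ take finitely many values, and put $h:=t''$. If $h(x_1)=h(x_2)$, then $h(S(x_1))\cap h(S(x_2))\ne\emp$.
\end{lem}

\begin{proof}
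We have $t'(S(x_1))=t'(S(x_2))\ne\emp$. In this set choose a pair $(a,T)$ with $T$ minimal under inclusion, and for $i=1,2$ take $y_i\in S(x_i)$ with $t'(y_i)=(a,T)$. If $y_iSz$, then $z\in S(x_i)$ and $t(S(z))\sbq t(S(y_i))=T$, so $t(S(z))=T$ by minimality. Hence $t'(S(y_i))=T\times\{T\}$, and thus $h(y_1)=h(y_2)$.
\end{proof}

\begin{propo}\label{fmp}
Every formula $A\notin\Log$ is refuted in a suitable frame.
\end{propo}

\begin{proof}
Take a point refuting $A$ in the canonical model of $\Log$. The canonical relations $S,S_D$ satisfy the six conditions in Definition \ref{logic}, so the reflexive closure of $S_D$ is an equivalence relation containing $S$. Pass to the generated submodel on the equivalence class $Y$ of the chosen point. In this model $A$ is refuted, all theorems of $\Log$ are true, different points are $S_D$-related, and so $\UA$ is the universal modality.

Let $t(x)$ be the set of subformulas of $A$ true at $x\in Y$, and put $h:=t''$. The function $t$ takes finitely many values, and each fibre $t^{-1}(a)$ is defined by a formula $\chi_a$. These two properties pass from $t$ to $t'$, since the fibre of $t'$ over $(a,T)$ is defined by
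\[
\chi_a\wedge\bigwedge_{b\in T}\Diamond\chi_b\wedge\bigwedge_{b\in t(Y)-T}\neg\Diamond\chi_b.
\]
In the same way they pass from $t'$ to $h$. So $W:=h(Y)$ is finite, and $h^{-1}(V)$ is definable for every $V\sbq W$. Put
\[
\uR:=\{(h(x),h(y))\mid xSy\},\qquad R_D:=\{(h(x),h(y))\mid xS_Dy\},
\]
and let $R$ be the transitive closure of $\uR$. Make a variable true at $h(x)$ iff it belongs to $t(x)$.

This is the usual transitive filtration: by induction, $x\vDash B$ iff $h(x)\vDash B$ for all subformulas $B$ of $A$. In the modal steps, `if' holds because $h$ preserves both relations. For `only if', recall that $h(x)$ determines $t(x)$. So $\DA B\in t(x)$ and $h(x)R_Dh(y)$ imply $B\in t(y)$. Similarly, $\square B\in t(x)$ and $h(x)\uR h(y)$ imply $B,\square B\in t(y)$, and this extends to $R$ by iteration. Thus $F:=(W,R,R_D)$ refutes $A$. Let us check that $F$ is suitable.

(1) $R$ is transitive by definition, and serial because $S$ is.

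(2) Different worlds are $R_D$-related, since different points are $S_D$-related. A world that is not strictly minimal has the form $h(y)$, where $xSy$ for some $x$. Then $xS_Dy$, hence $yS_DxSy$, and so $yS_Dy$. Thus $h(y)$ is $R_D$-reflexive.

(3) Let $V_1,V_2$ be disjoint upsets, and let $\chi$ define $h^{-1}(V_1)$. Then $\oB\chi\vee\oB\neg\chi$ is true throughout $h^{-1}(V_1\cup V_2)$.

If $V_1\cup V_2=W$, then by $AC$ the formula $\chi$ is true everywhere or nowhere. So $V_2$ or $V_1$ is empty.

If $V_1\cup V_2=R(w)$, then every $x\in h^{-1}(w)$ satisfies $\square(\oB\chi\vee\oB\neg\chi)$. By $Ku$, the set $h(S(x))$ is contained in $V_1$ or in $V_2$. By Lemma \ref{common}, the same alternative holds for all $x\in h^{-1}(w)$, say the first. Then $\uR(w)\sbq V_1$. As $V_1$ is an upset, $R(w)\sbq V_1$, and so $V_2=\emp$.
\end{proof}

\section{The dd-logic of $\Real^n$, $n\ge2$}

It remains to insert all the worlds of a suitable frame and to count preimages.

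\begin{propo}\label{onto}
For every suitable frame $F=(W,R,R_D)$ there is a dd-morphism from $X=\Real^n$ onto $F$.
\end{propo}

\begin{proof}
The frame satisfies (LC), so by Lemma \ref{ins} all its worlds are insertable. A strictly minimal world $m$ belongs to none of the sets $R(w)$. Hence an insertion of $w\ne m$ does not change the preimage of $m$, while an insertion of $m$ adds exactly one point to it.

Start with a d-morphism from Lemma \ref{start}; its image contains no strictly minimal worlds. Lemma \ref{sat}, with $U=X$ and $V=W$, makes it surjective by insertions of distinct worlds. Now every strictly minimal world has exactly one preimage. Then insert every strictly minimal $R_D$-reflexive world $m$ once more, on the current preimage of $R(m)$. This set is open and nonempty, and surjectivity is preserved. Let $f$ be the resulting d-morphism.

We claim that for every $w\in W$
\[
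wR_Dw\iff |f^{-1}(w)|>1.
\]
For strictly minimal $w$ this holds by construction. Any other $w$ is $R_D$-reflexive and belongs to $R(f(x))$ for some $x$. Then $f^{-1}(w)$ accumulates at $x$, so it is infinite.

Thus $f(X-\{x\})$ is $W$ if $f(x)$ is $R_D$-reflexive, and $W-\{f(x)\}$ otherwise. In both cases it equals $R_D(f(x))$.
\end{proof}

\begin{theorem}[Kudinov and Shehtman]\label{main}
$\Ldd(\Real^n)=\Log$ for every $n\ge2$.
\end{theorem}

\begin{proof}
Lemma \ref{sound} gives one inclusion. If $A\notin\Log$, then by Proposition \ref{fmp} it is refuted in a suitable frame. So $A\notin\Ldd(\Real^n)$, by Proposition \ref{onto} and Lemma \ref{truth}.
\end{proof}

\begin{rem}\rm
We did not have to check that suitable frames validate $\Log$. This now follows from Proposition \ref{onto} and Lemmas \ref{sound}, \ref{truth}. So we also recover the finite model property of $\Log$.
\end{rem}

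\section{Concluding remarks}

\textbf{Metric spaces.}
The assumption $n\ge2$ was needed only for soundness. Moreover, after Lemma \ref{carpet} the construction uses only that lemma and the fact that $X$ is a dense-in-itself metric space. The Appendix proves the lemma for all such spaces. This extends to the difference modality the corresponding result of \cite{GH} for the derivational and universal modalities.

\begin{theorem}
Let $X$ be a nonempty dense-in-itself metric space, not necessarily separable. Then $\Ldd(X)\sbq\Log$. Equality holds iff $X$ is connected and validates $Ku$.
\end{theorem}

\begin{proof}
The inclusion is proved as in Theorem \ref{main}. As in Lemma \ref{sound}, the six Sahlqvist axioms are valid in $X$, and so is $AC$ if $X$ is connected. If $X$ is disconnected, a nontrivial clopen value of $p$ refutes $AC$.
\end{proof}

For example, $\Log$ is the dd-logic of every connected metrizable manifold of dimension at least 2, and of every real normed space of dimension at least 2.

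\smallskip
\textbf{Counting.}
A strictly minimal world can be inserted any finite number of times. So the proof of Proposition \ref{onto} gives a d-morphism onto $(W,R)$ with arbitrary prescribed finite nonzero sizes for the preimages of strictly minimal worlds. This may be useful for the graded difference modalities suggested in \cite[Section 12]{KS}.

\section*{Appendix}

We prove Lemma \ref{carpet} for a nonempty dense-in-itself metric space $(X,\rho)$, by the familiar method of maximal separated sets (cf.\ \cite{RS,GH}). Closure and interior are denoted by $\BC$ and $\BI$.

An \emph{$\varepsilon$-net} in $Z\sbq X$ is a maximal subset of $Z$ whose points are at mutual distances at least $\varepsilon$. It exists by Zorn's lemma, it is closed and nowhere dense in $X$, and every point of $Z$ is at distance less than $\varepsilon$ from one of its points.

(1) Recursively choose a $2^{-k}$-net $N_k$ in the dense set $X-\bigcup_{j<k}N_j$. Every nonempty open set meets $N_k$ for all large $k$. Let $c_1,c_2,\ldots$ list $C$, with every element occurring infinitely often. Send $N_k$ to $c_k$ and all remaining points to $c_1$.

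(2) Let $G_1$ be an open ball with $Q:=\BC G_1\sbq U$. Given an open set $G_k$, choose a $2^{-k}$-net $N_k$ in it. For each $z\in N_k$ take a point $e_z\in G_k$ with $0<\rho(z,e_z)<2^{-k}/3$, and an open ball $O_z$ with centre $z$ and radius less than $\rho(z,e_z)$ such that $\BC O_z\sbq G_k$. The closed sets $E_z:=\BC O_z\cup\{e_z\}$, $z\in N_k$, are at mutual distances at least $2^{-k}/3$. So
\[
G_{k+1}:=G_k-\bigcup_{z\in N_k}E_z
\]
is open. The holes of rank $k$ are the sets $H_z:=\BI\BC O_z$ for $z\in N_k$, with the marked points $e_z$. Let $K$ be $Q$ minus all the holes. The sets $E_z$ of all ranks are pairwise disjoint. Hence the holes are disjoint, and the marked points are distinct and belong to $K$; in particular, $K\ne\emp$.

We show by induction that $K\sbq\BC G_k$. It suffices to prove that every $x\in\BC G_k-\BC G_{k+1}$ lies in a hole. Take a neighbourhood $O$ of $x$ of diameter less than $2^{-k}/3$ that misses $G_{k+1}$. Then $O\cap G_k\sbq E_z$ for a single $z\in N_k$. Since $e_z$ is not isolated, $O\cap G_k\sbq\BC O_z$. Hence $x\in\BC(O\cap G_k)\sbq\BC O_z\sbq G_k$, and so $x\in O\cap G_k\sbq H_z$.

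Consequently, for every $x\in K$ and every $k$ there is $z\in N_k$ with $\rho(x,z)<2\cdot2^{-k}$. Then $H_z\cup\{e_z\}$ lies within distance $3\cdot2^{-k}$ of $x$. Since $x$ belongs to at most one of these sets, (2) follows. \qed

\end{document}
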